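\documentclass{article}

\title{Invertible matrices with prescribed linear functionals:\\ a proof without exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GLn}{\mathrm{GL}_n(\mathbb{F}_q)}
\newcommand{\Mn}{\mathrm{M}_n(\mathbb{F}_q)}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Sp}{\mathrm{span}}
\newcommand{\TV}{\mathrm{TV}}

\numberwithin{equation}{section}

\begin{document}

\maketitle
\begin{abstract}
Let $g$ be a uniformly random invertible $n\times n$ matrix over $\FF_q$. How likely is $g$ to satisfy $k$ given independent linear equations? Gorodetsky recently showed that the probability is $q^{-k}+O(q^{-n})$, using Fourier inversion and Hodges' evaluation of an exponential sum over $\GLn$.

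We prove this theorem in a few lines, with no characters and no counting by rank, by multiplying $g$ by a random element of $\FF_{q^n}$. Gorodetsky's variants for total variation and for intervals follow. A similar averaging argument gives a short proof of Gorodetsky's total variation bound for large $k$.
\end{abstract}

\section{Introduction}
Fix a prime power $q$ and integers $n\ge 1$ and $1\le k\le n^2$. Write $\Mn$ for the space of $n\times n$ matrices over $\FF_q$, and let
\[ L=(L_1,\ldots,L_k)\colon \Mn\to\FF_q^k \]
be a tuple of linearly independent linear functionals. Throughout, $g$, $m$ and $U$ are uniformly random elements of $\GLn$, $\Mn$ and $\FF_q^k$, respectively. As $L$ is onto, $L(m)$ is distributed exactly like $U$. We are interested in how close $L(g)$ comes to this.

The density $\delta:=|\GLn|/q^{n^2}=\prod_{i=1}^{n}(1-q^{-i})$ is at least $(1-q^{-1})(1-\sum_{i\ge 2}q^{-i})\ge 1/4$. Forgetting that $g$ is invertible therefore costs at most a factor of $4$:
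\begin{equation}\label{eq:trivial}
\EE F(g)\le 4\,\EE F(m)\qquad\text{for every } F\colon \Mn\to[0,\infty).
\end{equation}

\subsection{General results}
Our main purpose is to give a simple proof of the following theorem of Gorodetsky \cite[Theorem~1.1]{Gorodetsky}, which we state with an explicit constant.
\begin{thm}\label{thm:basic}
For every $x\in\FF_q^k$,
\[ \big|\PP(L(g)=x)-q^{-k}\big|\le 5q^{-n}. \]
In particular, $L(B)=x$ has $q^{-k}|\GLn|(1+O(q^{k-n}))$ solutions $B\in\GLn$, with an absolute implied constant.
\end{thm}
The order of the error cannot be improved in general: the first row of $g$ vanishes with probability $0$ rather than $q^{-n}$.

From Theorem~\ref{thm:basic} we recover its two variants, \cite[Theorems~1.2 and 1.3]{Gorodetsky}. The first concerns the total variation distance $d_{\TV}(L(g),U):=\frac12\sum_{x\in\FF_q^k}|\PP(L(g)=x)-q^{-k}|$.
\begin{thm}\label{thm:dtv}
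We have $d_{\TV}(L(g),U)\le 5q^{\frac k2-n}$.
\end{thm}
\begin{thm}\label{thm:pv}
Let $q$ be prime, and for each $i$ let $I_i\subseteq\FF_q$ consist of $h_i$ consecutive residues, $1\le h_i<q$. Then
\[ \Big|\PP(L(g)\in I_1\times\cdots\times I_k)-\prod_{i=1}^{k}\frac{h_i}{q}\Big|\le 10q^{-n}\prod_{i=1}^{k}\min\{\sqrt{h_i},\log (h_i)+2\}. \]
\end{thm}
In \S\ref{sec:tv} we also give a short proof of \cite[Theorem~4.3]{Gorodetsky}, the total variation bound for $k$ up to $n^2$. All the proofs are self-contained. We do not revisit the other results of \cite{Gorodetsky}, such as those for special families of functionals.

\subsection{Past works}
\subsubsection{Exponential sums}
Fix a nontrivial additive character $\psi$ of $\FF_q$ and put
\begin{equation}\label{eq:phi}
\phi(A):=\EE\,\psi(\Tr(Ag)),\qquad A\in\Mn.
\end{equation}
The only earlier proof of Theorem~\ref{thm:basic} that we know is the one in \cite{Gorodetsky}. It expands the condition $L(g)=x$ in characters, inserts the exact value of $\phi(A)$ as a function of the rank of $A$, and sums over ranks. The substance lies in that exact value, which is quoted from Hodges \cite{Hodges} and already contains the case $k=1$ of the theorem.

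Among the shortest evaluations of $\phi$ is that of Li and Hu \cite[Theorem~2.1]{LiHu}. They bring $A$ to normal form, average over the group of triangular matrices, and count the block triangular matrices that survive. Sherstov and Storozhenko \cite{SS} also average over triangular matrices. For other evaluations see \cite{Delsarte,Ravagnani,Beelen,BKK}.

Our proof of Theorem~\ref{thm:basic} removes both the Fourier expansion and the evaluation of $\phi$, and treats all $k$ at once. The bound on $\phi$ needed for Theorems~\ref{thm:dtv} and \ref{thm:pv} comes out as a consequence. From that bound on, we deduce these two theorems in the same standard way as \cite{Gorodetsky}.

\subsubsection{Averaging and hashing}
We share with \cite{LiHu} the idea of averaging over a subgroup. Ours is $\FF_{q^n}^{\times}$, whose advantage is that it becomes a linear space when a single point is added. This space is the simplest maximal-rank-distance code \cite{Delsarte}; Yang and Honold \cite{YH} study random elements of such codes as substitutes for uniform matrices. Controlling the distance to uniformity by a collision probability, as we do, is familiar from universal hashing \cite{CW} and the leftover hash lemma \cite{ILL}. Inequality \eqref{eq:trivial} is the trivial bound of \cite[Eq.~(1.2)]{Gorodetsky}. Our observation is that after averaging it yields the asymptotic formula, with the sharp error term.

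\section{Strategy}\label{sec:strategy}
Choose a basis of $\FF_{q^n}$ over $\FF_q$, and let $K\subseteq\Mn$ consist of the matrices of the maps $y\mapsto\alpha y$, $\alpha\in\FF_{q^n}$. Then $K$ is a linear space with $q^n$ elements, and all its nonzero elements are invertible.

Let $t$ be a uniformly random element of $K$, independent of $g$ and $m$. Replacing $g$ by $tg$ barely changes its distribution, since $t$ is invertible except with probability $q^{-n}$. On the other hand, once $g$ is fixed, $L(tg)$ is a linear function of $t$, so it is uniformly distributed on a subspace. For such a distribution the error is largest at the origin, where it is nonnegative.
\begin{lem}\label{lem:subspace}
If $Y$ is uniformly distributed on a linear subspace of $\FF_q^k$, then for every $x\in\FF_q^k$,
\[ |\PP(Y=x)-q^{-k}|\le \PP(Y=0)-q^{-k}. \]
\end{lem}
\begin{proof}
If the subspace is $\FF_q^k$, both sides vanish. Otherwise $\PP(Y=0)\ge 2q^{-k}$, and $\PP(Y=x)$ is either $0$ or $\PP(Y=0)$.
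\end{proof}
We now apply \eqref{eq:trivial} to the error, rather than to the probability itself.

\section{Proofs}
\subsection{Proof of Theorem~\ref{thm:basic}}
For a fixed $B\in\Mn$, let $p_x(B):=\PP(L(tB)=x)$. Multiplication by a nonzero element of $K$ permutes both $\GLn$ and $\Mn$. Separating $t\ne0$ from $t=0$ therefore gives
\[ \EE\, p_x(g)=(1-q^{-n})\PP(L(g)=x)+q^{-n}\mathbf{1}_{x=0},\qquad \EE\, p_0(m)=(1-q^{-n})q^{-k}+q^{-n}. \]
By the first identity, $\PP(L(g)=x)$ is within $q^{-n}$ of $\EE\,p_x(g)$. By \eqref{eq:trivial}, Lemma~\ref{lem:subspace} with $Y=L(tB)$, and the second identity,
\[ \EE\,|p_x(g)-q^{-k}|\le 4\,\EE\,|p_x(m)-q^{-k}|\le 4\big(\EE\,p_0(m)-q^{-k}\big)\le 4q^{-n}. \]
The triangle inequality finishes the proof. \qed

\begin{remark}
The same proof applies when $g$ is uniform on any nonempty set $G\subseteq\Mn$ closed under left multiplication by $K\setminus\{0\}$, such as the matrices of a given rank. The constant $5$ is then replaced by $1+q^{n^2}/|G|$.
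\end{remark}

\subsection{Proof of Theorem~\ref{thm:dtv}}
Let $A\in\Mn$ be nonzero. Since $cg$ is distributed like $g$ for each $c\in\FF_q^\times$, all nonzero values of $\Tr(Ag)$ are equally likely. As $\sum_{c\ne0}\psi(c)=-1$, Theorem~\ref{thm:basic} with $k=1$ gives
\begin{equation}\label{eq:bias}
|\phi(A)|=\big|\PP(\Tr(Ag)=0)-\PP(\Tr(Ag)=1)\big|\le 10q^{-n}.
\end{equation}
Write $L_i(B)=\Tr(A_iB)$ and let $V:=\Sp(A_1,\ldots,A_k)$, a space of dimension $k$. The Fourier coefficient of the distribution of $L(g)$ at $a\in\FF_q^k$ is $\phi(\sum_i a_iA_i)$. By Cauchy--Schwarz and Parseval,
\begin{equation}\label{eq:CS}
4\,d_{\TV}(L(g),U)^2\le q^k\sum_{x\in\FF_q^k}\big(\PP(L(g)=x)-q^{-k}\big)^2=\sum_{A\in V\setminus\{0\}}|\phi(A)|^2.
\end{equation}
By \eqref{eq:bias}, the last sum is at most $100q^{k-2n}$. \qed

\subsection{Proof of Theorem~\ref{thm:pv}}
Take $\psi(y)=e^{2\pi i y/q}$. For $I\subseteq\FF_q$ we have $\mathbf{1}_{y\in I}=\sum_{a\in\FF_q}c_I(a)\psi(ay)$, where $c_I(a):=q^{-1}\sum_{z\in I}\psi(-az)$. Hence
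\[ \PP(L(g)\in I_1\times\cdots\times I_k)=\sum_{a\in\FF_q^k}\phi\Big(\sum_{i=1}^{k}a_iA_i\Big)\prod_{i=1}^{k}c_{I_i}(a_i). \]
The term $a=0$ equals $\prod_i (h_i/q)$. By \eqref{eq:bias}, the other terms total at most $10q^{-n}\prod_i\|c_{I_i}\|_1$ in absolute value, where $\|c_I\|_1:=\sum_{a\in\FF_q}|c_I(a)|$.

Let $I$ be an interval of length $h$. Parseval gives $\sum_a|c_I(a)|^2=h/q$, so $\|c_I\|_1\le\sqrt h$ by Cauchy--Schwarz. Also $|c_I(a)|\le h/q$, and summing a geometric series gives $|c_I(a)|\le 1/(q|\sin(\pi a/q)|)\le 1/(2|a|)$ for integers $0<|a|\le q/2$. Thus
\[ \|c_I\|_1\le\frac hq+2\int_0^{q/2}\min\Big\{\frac hq,\frac1{2y}\Big\}\,\mathrm{d}y=\frac hq+1+\log h\le\log (h)+2, \]
which completes the proof. \qed

\section{More on total variation}\label{sec:tv}
Theorem~\ref{thm:dtv} says nothing once $k\ge 2n$. The next bound is \cite[Theorem~4.3]{Gorodetsky}, again with an explicit constant. It tends to $0$ whenever $(n^2-k)/n\to\infty$.
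\begin{thm}\label{thm:tv2}
For all $1\le k\le n^2$ we have $d_{\TV}(L(g),U)\le 13q^{(\lfloor k/n\rfloor-n-1)/2}$.
\end{thm}
The proof in \cite{Gorodetsky} combines Hodges' formula with a bound, for every $r$, on the number of matrices of rank $r$ in $V$. Rank one is handled by an induction on Young diagrams, and higher ranks by H\"older's inequality and the $q$-Vandermonde identity. Averaging and then applying \eqref{eq:trivial} lets us do without Hodges' formula and without the higher ranks. Only the following estimate is needed.
\begin{lem}\label{lem:rankone}
Let $V\subseteq\Mn$ be a subspace of dimension $k$, and let $u,v\in\FF_q^n$ be independent uniformly random column vectors. For every $Z\in\Mn$,
\[ \PP(uv^T+Z\in V)\le 5q^{\lfloor k/n\rfloor-n}. \]
\end{lem}
The estimate itself is essentially known. For $Z=0$ it follows, up to the constant, from \cite[Proposition~4.5 and Lemma~4.6]{Gorodetsky}; the former is attributed there to Schaathun \cite{Schaathun}. For $Z=0$ and $q=2$, Bhrushundi, Harsha, Hatami, Kopparty and Kumar \cite[Lemma~3.6]{BHHKK} proved the bound $(2+2^{k/n})2^{-n}$. They arrive at the same extremal problem as we do below, and the use of convexity for it goes back to them.

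\subsection{Proof of Theorem~\ref{thm:tv2}}
We combine invariance with Parseval, as in the classical bound for Gauss sums over multiplicative subgroups. For $P,Q\in\GLn$ we have $\phi(PAQ)=\phi(A)$, because $QgP$ is distributed like $g$. Substitute $PAQ$ for $A$ in \eqref{eq:CS} and average over $P$ and $Q$. With $g_1,g_2$ independent copies of $g$, this gives
\begin{equation}\label{eq:average}
4\,d_{\TV}(L(g),U)^2\le\sum_{A\in\Mn\setminus\{0\}}|\phi(A)|^2\,\PP(g_1Ag_2\in V).
\end{equation}
Since $\delta\ge 1/4$ and $1-\delta\le\sum_{i\ge1}q^{-i}\le 2/q$, Parseval on $\Mn$ shows that
\begin{equation}\label{eq:mass}
\sum_{A\in\Mn\setminus\{0\}}|\phi(A)|^2=\frac1\delta-1\le\frac 8q.
\end{equation}
Now fix $A\neq0$. To bound $\PP(g_1Ag_2\in V)$ we may absorb invertible factors into $g_1$ and $g_2$, and so assume that $A=\mathrm{diag}(1,\ldots,1,0,\ldots,0)$ with at least one $1$. Let $m_1,m_2$ be independent copies of $m$. Then $m_1Am_2=uv^T+Z$, where $u$ is the first column of $m_1$, $v^T$ is the first row of $m_2$, and $Z$ is independent of $(u,v)$. Applying \eqref{eq:trivial} twice, and then Lemma~\ref{lem:rankone} conditionally on $Z$, we get
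\[ \PP(g_1Ag_2\in V)\le 16\,\PP(m_1Am_2\in V)\le 80q^{\lfloor k/n\rfloor-n}. \]
Together with \eqref{eq:average} and \eqref{eq:mass}, this yields $d_{\TV}(L(g),U)^2\le 160q^{\lfloor k/n\rfloor-n-1}$. \qed

\subsection{Proof of Lemma~\ref{lem:rankone}}
For $w\in\FF_q^n$ let $X_w:=\{z\in\FF_q^n: wz^T\in V\}$. Choose a basis $w_1,\ldots,w_n$ of $\FF_q^n$ greedily, taking $w_j$ outside $\Sp(w_1,\ldots,w_{j-1})$ with $d_j:=\dim X_{w_j}$ as large as possible. Then
\begin{equation}\label{eq:simplex}
n\ge d_1\ge\cdots\ge d_n\ge0.
\end{equation}
Moreover $\sum_j d_j\le k$, because $(z_j)_j\mapsto\sum_j w_jz_j^T$ embeds $\prod_j X_{w_j}$ in $V$.

Each nonzero $w$ lies in $\Sp(w_1,\ldots,w_j)\setminus\Sp(w_1,\ldots,w_{j-1})$ for some $j$, and then $\dim X_w\le d_j$. The set of $z$ with $wz^T+Z\in V$ is either empty or a coset of $X_w$. Therefore
\begin{equation}\label{eq:greedy}
q^{2n}\,\PP(uv^T+Z\in V)\le\sum_{w\in\FF_q^n}|X_w|\le q^n+\sum_{j=1}^{n}q^{j+d_j}.
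\end{equation}

Put $y_j:=j+d_j-\frac1n\sum_i d_i$, an affine function of $(d_1,\ldots,d_n)$. The inequalities \eqref{eq:simplex} define a real simplex whose vertices are $(n,\ldots,n,0,\ldots,0)$, with $s$ nonzero entries for $0\le s\le n$. At such a vertex,
\[ (y_1,\ldots,y_n)=(n-s+1,\ldots,n,1,\ldots,n-s) \]
is a permutation of $(1,\ldots,n)$. By convexity, $\max_j y_j\le n$ and $\sum_j2^{y_j}\le 2^{n+1}$ hold on the whole simplex.

Since $\frac1n\sum_i d_i<\lfloor k/n\rfloor+1$, the integers $e_j:=j+d_j-n-\lfloor k/n\rfloor$ satisfy $e_j<y_j-n+1\le1$. Hence $e_j\le0$, and
\[ \sum_{j=1}^{n}q^{e_j}\le\sum_{j=1}^{n}2^{e_j}\le 2^{1-n}\sum_{j=1}^{n}2^{y_j}\le4. \]
The right-hand side of \eqref{eq:greedy} is thus at most $q^n+4q^{n+\lfloor k/n\rfloor}\le 5q^{n+\lfloor k/n\rfloor}$. \qed

\end{document}
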